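\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\TP}{\mathrm{TP}}

\begin{document}

\begin{center}
{\large\bf The Eulerian transformation preserves\\ Hankel total positivity of every order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gao, Liu and Wang recently gave two criteria for the linear transformation of a recursive triangle to preserve log-convexity and strong $q$-log-convexity. We strengthen both. For each $r\ge2$ we give a condition on the recurrence under which the transformation, and even the associated convolution, preserves Hankel total positivity of order $r$ of real sequences. For $r=2$ it is exactly their first condition. For generalized Stirling triangles with subexponential weights it is necessary as well as sufficient. We also extend their second criterion from affine weights with opposite slopes to nonlinear weights with interlacing row polynomials. It follows that the Eulerian convolution preserves Hankel total positivity of every order, and that Carlitz's $p$-Eulerian transformation preserves strong $q$-log-convexity if and only if $p\ge1$. For polynomial sequences, order two is best possible: the Eulerian transformation does not preserve coefficientwise Hankel total positivity of order three.

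\medskip
\noindent\emph{AMS Classification 2020:} 05A20; 15B48; 26C10; 44A60

\section{Introduction}

Liu and Wang \cite[Conjecture~5.4]{LW} conjectured that the Eulerian transformation preserves log-convexity. This was recently proved by Gao, Liu and Wang \cite{GLW} and, independently, by Liu and Pei \cite{LP}. Log-convexity is a condition on Hankel minors of order two. The purpose of this paper is to treat minors of every order, and to enlarge the class of transformations covered by the polynomial theorem of \cite{GLW}.

We begin with some definitions. A real sequence $(x_n)_{n\ge0}$ is \emph{Hankel-$\TP_r$} if all minors of order at most $r$ of $[x_{i+j}]_{i,j\ge0}$ are nonnegative. Thus the Hankel-$\TP_2$ sequences are the nonnegative log-convex ones. The sequences that are Hankel-$\TP_r$ for all $r$ are the \emph{Stieltjes moment} (SM) sequences, that is, the moment sequences of positive measures on $[0,\infty)$. A triangular array $T=\{T_{n,k}\}_{0\le k\le n}$ defines a \emph{transformation}, a \emph{convolution} and \emph{row polynomials}, given respectively by
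\[
z_n=\sum_{k=0}^nT_{n,k}x_k,\qquad
z_n=\sum_{k=0}^nT_{n,k}x_ky_{n-k},\qquad
P_n(t)=\sum_{k=0}^nT_{n,k}t^k .
\]
The convolution \emph{preserves} a property if $(z_n)$ has it whenever both $(x_n)$ and $(y_n)$ do. The transformation is the case $y_n=1$. We consider arrays with $T_{0,0}=1$ and
\begin{equation}\label{rec}
T_{n+1,k}=\alpha_{n,k}T_{n,k}+\beta_{n,k-1}T_{n,k-1},
\end{equation}
where entries outside the triangle are zero. The weights $\alpha_{n,k}=k$ and $\beta_{n,k}=n-k+1$ give the Eulerian numbers $A(n,k)$. We call a weight array $\alpha$ \emph{monotone} if
\[
0\le\alpha_{n,k}\le\min(\alpha_{n+1,k},\alpha_{n+1,k+1}),\qquad 0\le k\le n.
\]

Earlier work has concentrated on the two ends of the scale, $r=2$ and $r=\infty$. Davenport and P\'olya \cite{DP} showed that the binomial convolution preserves log-convexity. Gao, Liu and Wang \cite[Theorem~1.2]{GLW} showed that the transformation given by \eqref{rec} preserves log-convexity when $\alpha$ and $\beta$ are monotone, and Liu and Pei \cite[Theorem~2.1]{LP} gave a criterion for convolutions. Both proofs rest on the Cauchy--Schwarz inequality. At the other end, Wang and Zhu \cite{WZ} proved that several convolutions, including the Eulerian one, preserve the SM property. These results do not settle any order $3\le r<\infty$, since a Hankel-$\TP_r$ sequence need not be an SM sequence.

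To state the condition that replaces monotonicity, let $\mathcal B$ be the set of pointwise limits, on $\mathbb Z_{\ge0}^2$, of finite nonnegative linear combinations of the functions
\[
(i,j)\mapsto1\qquad\text{and}\qquad (i,j)\mapsto1-\sigma^i\tau^j\quad(0\le\sigma,\tau\le1),
\]
where $0^0=1$. These are the discrete Bernstein functions of two variables; see \cite[Chapter~4]{BCR}. They are nonnegative and nondecreasing in each variable. Since $i=\lim_{\sigma\to1}(1-\sigma^i)/(1-\sigma)$, they include $a+bi+cj$ for all $a,b,c\ge0$. We say that $\alpha$ is \emph{Bernstein of order $s$} if for each pair $0\le k\le n$ there is $f\in\mathcal B$, depending on $(n,k)$, such that
\[
\alpha_{n+i+j,\,k+j}=f(i,j)\qquad\text{for all }i,j\ge0\text{ with }i+j\le s.
\]

\begin{thm}\label{thm:A}
Let $r\ge2$, and let $T$ satisfy \eqref{rec} with $\alpha$ and $\beta$ Bernstein of order $2r-3$. Then the convolution of $T$, and hence also its transformation, preserves the Hankel-$\TP_r$ property.
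\end{thm}

Taking $f$ affine, we see that an array is Bernstein of order one if and only if it is monotone. So the case $r=2$ of Theorem~\ref{thm:A} already contains \cite[Theorem~1.2]{GLW}. The next theorem shows that, for every $r$, the hypothesis is the right one for the generalized Stirling triangles of both kinds.

\begin{thm}\label{thm:converse}
Let $r\ge2$, and let $(\varphi_n)_{n\ge0}$ be nonnegative with $\limsup\varphi_n^{1/n}\le1$. Let $T$ satisfy \eqref{rec} with $\beta_{n,k}=1$ and with either $\alpha_{n,k}=\varphi_n$ throughout or $\alpha_{n,k}=\varphi_k$ throughout. Then the transformation of $T$ preserves the Hankel-$\TP_r$ property if and only if $\alpha$ is Bernstein of order $2r-3$.
\end{thm}

We turn to polynomial sequences. A sequence $(X_n(q))_{n\ge0}$ is \emph{$q$-Hankel-$\TP_r$} if its Hankel minors of order at most $r$ have nonnegative coefficients, and \emph{$q$-SM} if this holds for all $r$. The case $r=2$ is \emph{strong $q$-log-convexity} \cite{CWY}. That property is usually defined through the minors $X_nX_{n+m+1}-X_{n+1}X_{n+m}$ with $n,m\ge0$, and every Hankel minor of order two is a telescoping sum of these. Transformations preserving it were studied by Zhu and Sun \cite{ZS}, Liu and Li \cite{LL}, Zhu \cite{Zhu18} and Zeng \cite{Zeng}. The Eulerian case was reached in \cite[Theorem~1.3]{GLW}, which proves preservation for the weights
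\begin{equation}\label{GLWweights}
\alpha_{n,k}=a_n+c_nk,\qquad\beta_{n,k}=b_n-c_nk,
\end{equation}
provided that $(a_n)$, $(c_n)$ and $(b_n-nc_n)$ are nonnegative and nondecreasing.

We show that the weights need not have opposite slopes, and need not be affine at all. For nonzero polynomials $f,g$ with nonnegative coefficients and only real zeros, write $f\preceq g$ if $\deg g-\deg f\in\{0,1\}$ and the zeros $u_i$ of $f$ and $v_i$ of $g$ satisfy $v_1\ge u_1\ge v_2\ge u_2\ge\cdots$. Positive constants are allowed.

\begin{thm}\label{thm:B}
Let $T$ satisfy \eqref{rec} with $\alpha$ and $\beta$ monotone. Suppose that for every $n\ge0$:
\begin{enumerate}
\item[\rm(a)] $\alpha_{n,k}$ is nondecreasing in $k$ for $0\le k\le n$;
\item[\rm(b)] $\frac{k+1}{n-k}\,\beta_{n,k}$ is nondecreasing in $k$ for $0\le k<n$;
\item[\rm(c)] $P_n\preceq P_{n+1}$.
\end{enumerate}
Then the transformation $Z_n(q)=\sum_kT_{n,k}X_k(q)$ preserves strong $q$-log-convexity.
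\end{thm}

Theorem~\ref{thm:B} implies \cite[Theorem~1.3]{GLW}; see Corollary~\ref{cor:slopes}. It also applies to the $p$-Eulerian numbers of Carlitz, whose weights are exponential in $k$. For the Eulerian numbers, our theorems and one counterexample give the following picture.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[\rm(i)] The Eulerian convolution preserves the Hankel-$\TP_r$ property for every $r\ge2$.
\item[\rm(ii)] For real $p>0$, the $p$-Eulerian transformation preserves strong $q$-log-convexity if and only if $p\ge1$.
\item[\rm(iii)] The Eulerian transformation preserves the $q$-Hankel-$\TP_r$ property if and only if $r\le2$.
\end{enumerate}
\end{cor}

Here the case $r=2$ of (i) is due to \cite{LP}. The case $p=1$ of (ii), which is also the case $r=2$ of (iii), is due to \cite{GLW}.

Section~\ref{sec:real} contains the proofs of Theorems~\ref{thm:A} and~\ref{thm:converse}, and Section~\ref{sec:q} that of Theorem~\ref{thm:B}. Section~\ref{sec:app} gives the applications, with one subsection for each part of Corollary~\ref{cor:main}.

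\section{Hankel total positivity preservation}\label{sec:real}

This section is devoted to Theorems~\ref{thm:A} and~\ref{thm:converse}. We use three classical facts.

\begin{lem}\label{lem:classical}
\begin{enumerate}
\item[\rm(i)] {\rm(Markov--Luk\'acs; see \cite[Section~1.21]{Szego}.)} A polynomial of degree at most $2s$ that is nonnegative on $[0,\infty)$ is a sum of polynomials $g^2$ and $th^2$ with $\deg g\le s$ and $\deg h\le s-1$. The same holds on $[0,1]$ with $t(1-t)h^2$ in place of $th^2$.
\item[\rm(ii)] {\rm(Fekete; see \cite[Lemma~2.4]{FJS}.)} If all minors of order at most $r$ formed from consecutive rows and consecutive columns of a matrix are positive, then all its minors of order at most $r$ are positive.
\item[\rm(iii)] {\rm(Hausdorff; see \cite[Chapter~III]{Widder}.)} If $\sum_i(-1)^i\binom mi\mu_{n+i}\ge0$ for all $n,m\ge0$, then $(\mu_n)$ is the moment sequence of a positive measure on $[0,1]$.
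\end{enumerate}
\end{lem}

For a sequence $x$, define a linear functional on $\mathbb R[t]$ by $\langle x,t^n\rangle=x_n$. Let $\mathcal M_s\subset\mathbb R^{s+1}$ be the closed convex cone generated by the vectors $(1,t,\ldots,t^s)$ with $t\ge0$. Its dual cone consists of the polynomials of degree at most $s$ that are nonnegative on $[0,\infty)$. The following local description is essentially due to Fallat, Johnson and Sokal \cite{FJS}.

\begin{lem}\label{lem:window}
A sequence $x$ is Hankel-$\TP_r$ if and only if $(x_n,\ldots,x_{n+2r-2})\in\mathcal M_{2r-2}$ for all $n\ge0$.
\end{lem}

\begin{proof}
Put $H_n=[x_{n+i+j}]_{0\le i,j<r}$. If $x$ is Hankel-$\TP_r$, then each $H_n$ is symmetric with nonnegative principal minors, and so is positive semidefinite. Thus $\langle x,t^ng^2\rangle\ge0$ for all $n$ and all $g$ with $\deg g<r$. By Lemma~\ref{lem:classical}(i), $\langle x,t^nQ\rangle\ge0$ for every $Q$ in the dual cone of $\mathcal M_{2r-2}$. Since $\mathcal M_{2r-2}$ is closed, it contains $(x_n,\ldots,x_{n+2r-2})$.

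Conversely, if these vectors lie in $\mathcal M_{2r-2}$, then each $H_n$ is positive semidefinite. For $\varepsilon>0$, the corresponding matrices of the sequence $x_n+\varepsilon\,n!$ are positive definite. By Lemma~\ref{lem:classical}(ii) this sequence is Hankel-$\TP_r$. Now let $\varepsilon\to0$.
\end{proof}

Next we reduce the preservation problem to a statement about the array alone. Write $\widehat P_n(u,v)=\sum_kT_{n,k}u^{n-k}v^k$.

\begin{lem}\label{lem:transfer}
Let $T$ be any real triangular array, and put $s=2r-2$. Suppose that for each $n$ there are homogeneous polynomials $W_{k,j}(u,v)$ of degree $j$, possibly zero, such that
\begin{equation}\label{eq:decomp}
\widehat P_{n+j}(u,v)=\sum_{k=0}^nu^{n-k}v^k\,W_{k,j}(u,v),\qquad0\le j\le s,
\end{equation}
and $(W_{k,0}(u,v),\ldots,W_{k,s}(u,v))\in\mathcal M_s$ for all $k$ and all $u,v\ge0$. Then the convolution of $T$ preserves the Hankel-$\TP_r$ property.
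\end{lem}

\begin{proof}
Fix $n$. For $\xi,\eta\in\mathbb R^{s+1}$, let $B_k(\xi,\eta)\in\mathbb R^{s+1}$ be the vector whose $j$th entry is obtained from $W_{k,j}$ by replacing each monomial $u^av^b$ with $\eta_a\xi_b$. The map $B_k$ is bilinear. By hypothesis it sends each pair of generators of $\mathcal M_s$ into $\mathcal M_s$, so it sends $\mathcal M_s\times\mathcal M_s$ into $\mathcal M_s$. Replacing $u^av^b$ with $y_ax_b$ in \eqref{eq:decomp} gives
\[
(z_n,\ldots,z_{n+s})=\sum_{k=0}^nB_k\bigl((x_k,\ldots,x_{k+s}),(y_{n-k},\ldots,y_{n-k+s})\bigr).
\]
The assertion follows by applying Lemma~\ref{lem:window} to $x$, $y$ and $z$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:transfer} is a local version of the duality argument of Wang and Zhu \cite[Theorem~4.2]{WZ}. For $r=2$ it gives the criterion of Liu and Pei \cite[Theorem~2.1]{LP}. That criterion is the case in which $W_{k,0}=T_{n,k}$, $W_{k,1}=T_{n,k}\lambda_k$ for a linear form $\lambda_k$, and both $\lambda_k$ and $W_{k,2}-T_{n,k}\lambda_k^2$ have nonnegative coefficients.
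\end{rem}

The main step is to construct the polynomials $W_{k,j}$. For $f,g\in\mathcal B$, define a linear operator $L=L_{f,g}$ on $\mathbb R[u,v]$ by
\[
L(u^iv^j)=\bigl(f(i,j)\,u+g(i,j)\,v\bigr)u^iv^j .
\]
Then $L^n1$ enumerates, by their endpoints, the lattice paths with $n$ east or north steps from the origin. An east step from $(i,j)$ has weight $f(i,j)$, and a north step has weight $g(i,j)$.

\begin{lem}\label{lem:key}
For $f,g\in\mathcal B$, $u_0,v_0\ge0$ and $s\ge0$, the vector $\bigl((L^n1)(u_0,v_0)\bigr)_{0\le n\le s}$ lies in $\mathcal M_s$.
\end{lem}

\begin{proof}
This vector depends continuously on finitely many values of $f$ and $g$, and $\mathcal M_s$ is closed. We may therefore assume that
\[
f(i,j)=C-\sum_\nu c_\nu\sigma_\nu^i\tau_\nu^j\ge0,\qquad
g(i,j)=C'-\sum_\nu c'_\nu\sigma_\nu^i\tau_\nu^j\ge0,
\]
where the sums are finite, $C,C',c_\nu,c'_\nu\ge0$ and $\sigma_\nu,\tau_\nu\in[0,1]$. Choose a constant $\Lambda>Cu_0+C'v_0$. For every polynomial $Q$,
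\[
\bigl((\Lambda-L)Q\bigr)(u,v)=(\Lambda-Cu-C'v)\,Q(u,v)+\sum_\nu(c_\nu u+c'_\nu v)\,Q(\sigma_\nu u,\tau_\nu v),
\]
as one checks on monomials. Each map $(u,v)\mapsto(\sigma_\nu u,\tau_\nu v)$ sends the rectangle $K=[0,u_0]\times[0,v_0]$ into itself. Hence $\Lambda-L$ preserves nonnegativity on $K$.

The polynomial $L^n1$ has nonnegative coefficients, so it is nonnegative on $K$. Setting $\mu_n=\Lambda^{-n}(L^n1)(u_0,v_0)$, we obtain
\[
\sum_{i=0}^m(-1)^i\binom mi\mu_{n+i}=\Lambda^{-n-m}\bigl((\Lambda-L)^mL^n1\bigr)(u_0,v_0)\ge0
\]
for all $n,m\ge0$. By Lemma~\ref{lem:classical}(iii), the numbers $(L^n1)(u_0,v_0)$ are the moments of a positive measure on $[0,\Lambda]$. The lemma follows.
\end{proof}

For $g=0$, Lemma~\ref{lem:key} reduces to the known fact that the partial products of a Bernstein function form an SM sequence; see Bertoin and Yor \cite{BY} and Berg and Dur\'an \cite{BD}.

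\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $n$. For $0\le k\le n$, choose $f_k,g_k\in\mathcal B$ with
\[
f_k(a,b)=\alpha_{n+a+b,\,k+b},\qquad g_k(a,b)=\beta_{n+a+b,\,k+b}\qquad(a+b\le2r-3).
\]
Put $W_{k,j}=T_{n,k}\,L_{f_k,g_k}^{\,j}1$. By \eqref{rec}, $\widehat P_{n+j}$ enumerates the weighted paths of length $n+j$. Cut each path after its $n$th step, at the point $(n-k,k)$. If $j\le2r-2$, every remaining step starts at a point $(n-k+a,k+b)$ with $a+b\le2r-3$, so its weight is $f_k(a,b)$ or $g_k(a,b)$. This proves \eqref{eq:decomp}. Since $T_{n,k}\ge0$, Lemma~\ref{lem:key} supplies the other hypothesis of Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Sufficiency follows from Theorem~\ref{thm:A}. Suppose that the transformation preserves the Hankel-$\TP_r$ property. In both cases \eqref{rec} gives $T_{n,n}=1$ and $T_{n,n-1}=S_n:=\varphi_0+\cdots+\varphi_{n-1}$. Take $x_k=\varepsilon^{-k}$ with $\varepsilon>0$. Then the sequence
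\[
\varepsilon^nP_n(1/\varepsilon)=1+\varepsilon S_n+O(\varepsilon^2)
\]
is Hankel-$\TP_r$. Its functional is therefore nonnegative on $t^n(t-1)^2g^2$ whenever $\deg g\le r-2$. The functional of the constant sequence $1$ vanishes on this polynomial. Put $\delta_n=\varphi_{n+1}-\varphi_n=S_{n+2}-2S_{n+1}+S_n$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:delta}
\langle\delta,t^ng^2\rangle\ge0\qquad(n\ge0,\ \deg g\le r-2).
\end{equation}

Now let $\deg h\le r-3$ and $e_n=\langle\delta,t^nh^2\rangle$. Taking $g=(a+bt)h$ in \eqref{eq:delta} shows that $(e_n)$ is nonnegative and log-convex. If $e_{n+1}>e_n$ for some $n$, log-convexity would force exponential growth, contrary to the assumption on $\varphi$. Hence
\begin{equation}\label{eq:delta2}
\langle\delta,t^n\cdot t(1-t)h^2\rangle=e_{n+1}-e_{n+2}\ge0 .
\end{equation}
By \eqref{eq:delta}, \eqref{eq:delta2} and Lemma~\ref{lem:classical}(i), we have $\langle\delta,t^nQ\rangle\ge0$ for every $Q$ of degree at most $2r-4$ that is nonnegative on $[0,1]$.

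The convex cone generated by the vectors $(1,\sigma,\ldots,\sigma^{2r-4})$ with $\sigma\in[0,1]$ has a compact base, so it is closed. By duality it contains $(\delta_n,\ldots,\delta_{n+2r-4})$. Thus for each $n$ there are finitely many $c_\nu\ge0$ and $\sigma_\nu\in[0,1]$ such that
\[
\varphi_{n+j}=\psi_n(j):=\varphi_n+\sum_\nu c_\nu\sum_{l=0}^{j-1}\sigma_\nu^{\,l},\qquad0\le j\le2r-3 .
\]
The functions $(i,j)\mapsto\psi_n(i+j)$ and $(i,j)\mapsto\psi_k(j)$ belong to $\mathcal B$. They are the required interpolants at $(n,k)$ in the two cases.
\end{proof}

\section{Strong $q$-log-convexity preservation}\label{sec:q}

In this section we prove Theorem~\ref{thm:B}. Let $(X_k(q))_{k\ge0}$ be strongly $q$-log-convex. Following \cite{GLW}, we use the linear map $\Phi$ with $\Phi(u^iv^j)=X_iX_j$, so that
\begin{gather*}
Z_nZ_{n+m+1}-Z_{n+1}Z_{n+m}=\Phi(D_{n,m}),\\
D_{n,m}=P_n(u)P_{n+m+1}(v)-P_{n+1}(u)P_{n+m}(v).
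\end{gather*}
In \cite{GLW}, $D_{n,m}$ is expanded by means of a first-order differential operator, which is where the form \eqref{GLWweights} is needed. We instead write $P_n$ as a nonnegative combination of divisors of $P_{n+m}$. Each divisor then leads to an inequality involving only one step of the recurrence.

For $\xi\in[0,1]$ put $\ell_\xi(t)=\xi+(1-\xi)t$, so that $\ell_0=t$ and $\ell_1=1$. A nonzero real-rooted polynomial $f$ with nonnegative coefficients and degree at most $n$ can be written as
\[
f=f(1)\,\ell_{\xi_1}\cdots\ell_{\xi_n},\qquad0\le\xi_1\le\cdots\le\xi_n\le1 .
\]
Here a zero $-\rho$ corresponds to $\xi=\rho/(1+\rho)$, and $\xi=1$ occurs $n-\deg f$ times. If $g=g(1)\ell_{\eta_1}\cdots\ell_{\eta_{n+1}}$ is written in the same way, then $f\preceq g$ is equivalent to
\begin{equation}\label{eq:interlace}
\eta_j\le\xi_j\le\eta_{j+1},\qquad1\le j\le n.
\end{equation}
We need the classical partial fraction description of interlacing in the following form.

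\begin{lem}\label{lem:lagrange}
Let $0\le\eta_0\le\cdots\le\eta_s\le1$. The convex hull of the $s+1$ polynomials $\prod_{i\ne j}\ell_{\eta_i}$ is the set of products $\ell_{\xi_1}\cdots\ell_{\xi_s}$ with $\eta_{j-1}\le\xi_j\le\eta_j$ for all $j$.
\end{lem}

\begin{proof}
With $w=t/(1-t)$ we have $\ell_\xi=(1-t)(w+\xi)$, so we may replace each $\ell_\xi$ by $w+\xi$. Assume first that the $\eta_j$ are distinct. Every monic polynomial $F(w)$ of degree $s$ has the expansion
\[
F=\sum_{j=0}^s\lambda_j\prod_{i\ne j}(w+\eta_i),\qquad
\lambda_j=\frac{F(-\eta_j)}{\prod_{i\ne j}(\eta_i-\eta_j)},\qquad\sum_j\lambda_j=1 .
\]
All $\lambda_j$ are positive if and only if $(-1)^jF(-\eta_j)>0$ for all $j$. This holds if and only if $F$ has a zero in each interval $(-\eta_j,-\eta_{j-1})$. Taking closures proves the lemma in this case. The two sets in the statement are compact and vary continuously with $(\eta_j)$, so the general case follows.
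\end{proof}

\begin{lem}\label{lem:divisors}
Assume {\rm(c)}, and let $n,m\ge0$. Then $P_n$ is a nonnegative linear combination of polynomials $G$ such that $G$ is a product of $n$ factors $\ell_\xi$ and $P_{n+m}=GH$, where $H$ has nonnegative coefficients and degree at most $m$.
\end{lem}

\begin{proof}
This is clear for $m=0$, so let $m\ge1$. Write $P_n=P_n(1)\prod_{j=1}^n\ell_{\xi_j}$ and $P_{n+m}=P_{n+m}(1)\prod_{j=1}^{n+m}\ell_{\eta_j}$ with nondecreasing parameters. Applying \eqref{eq:interlace} $m$ times gives $\eta_j\le\xi_j\le\eta_{j+m}$. Sorting the indices by their residue modulo $m$, we obtain $m$ chains
\[
\eta_c\le\xi_c\le\eta_{c+m}\le\xi_{c+m}\le\cdots\qquad(1\le c\le m),
\]
each containing one more $\eta$ than $\xi$. Apply Lemma~\ref{lem:lagrange} to each chain and multiply the results. This expresses $\prod_j\ell_{\xi_j}$ as a convex combination of products of $n$ of the $n+m$ factors $\ell_{\eta_j}$. The $m$ omitted factors, multiplied by $P_{n+m}(1)$, form $H$.
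\end{proof}

Define a linear operator $R_n$ on polynomials of degree at most $n$ by $R_nt^k=\alpha_{n,k}t^k+\beta_{n,k}t^{k+1}$. Then $P_{n+1}=R_nP_n$.

\begin{lem}\label{lem:onestep}
Assume {\rm(a)} and {\rm(b)}, with nonnegative weights. Let $G=\sum_kG_kt^k$ be a product of $n$ factors $\ell_\xi$, and write $R_nG=\sum_kG_k^+t^k$. Then $G_kG_l^+\ge G_k^+G_l$ for all $k<l$.
\end{lem}

\begin{proof}
The nonzero coefficients of $G$ occupy an interval $k_0\le k\le k_1$, and $G_k^+=0$ for $k<k_0$. So $G_k^+G_l=0$ unless $k_0\le k<l\le k_1$. It therefore suffices to show that $G_k^+/G_k$ is nondecreasing on this interval.

By Newton's inequalities, the numbers $\overline G_k=G_k/\binom nk$ are log-concave. By continuity this remains true when some factors equal $\ell_1$. We have $G_{k_0}^+/G_{k_0}=\alpha_{n,k_0}$ and
\[
\frac{G_k^+}{G_k}=\alpha_{n,k}+\frac{k\,\beta_{n,k-1}}{n-k+1}\cdot\frac{\overline G_{k-1}}{\overline G_k},\qquad k_0<k\le k_1 .
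\]
The three quantities on the right are nonnegative. They are nondecreasing in $k$ by (a), (b) and log-concavity, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly each $Z_n$ has nonnegative coefficients. Fix $n,m\ge0$. By Lemma~\ref{lem:divisors} and the linearity of $R_n$, the polynomial $D_{n,m}$ is a nonnegative linear combination of polynomials
\[
E=G(u)\,\bigl(R_{n+m}(GH)\bigr)(v)-(R_nG)(u)\,G(v)H(v),
\]
with $G$ and $H=\sum_{d=0}^mH_dt^d$ as in that lemma. Write $E=E_1+E_2$, where
\begin{align*}
E_1&=G(u)\,\bigl(R_{n+m}(GH)-H\,R_nG\bigr)(v),\\
E_2&=H(v)\,\bigl(G(u)(R_nG)(v)-(R_nG)(u)G(v)\bigr).
\end{align*}
For $0\le k\le n$ and $0\le d\le m$, monotonicity gives $\alpha_{n+m,k+d}\ge\alpha_{n,k}$ and $\beta_{n+m,k+d}\ge\beta_{n,k}$. So $R_{n+m}t^{k+d}-t^dR_nt^k$ has nonnegative coefficients, and hence so do $E_1$ and $\Phi(E_1)$. Next,
\[
E_2=\sum_{d}\sum_{k<l}H_d\,(G_kG_l^+-G_k^+G_l)\,(u^kv^{l+d}-u^lv^{k+d}).
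\]
The scalar factors are nonnegative by Lemma~\ref{lem:onestep}. Moreover,
\[
\Phi(u^kv^{l+d}-u^lv^{k+d})=X_kX_{l+d}-X_lX_{k+d}
\]
is zero or a Hankel minor of order two of $(X_k)$. Thus $\Phi(E_2)$ has nonnegative coefficients, and so does $\Phi(D_{n,m})$.
\end{proof}

\section{Applications}\label{sec:app}

We first apply our theorems to affine weights, then to the $p$-Eulerian numbers. We finish with two examples that limit further extensions.

\subsection{Triangles with affine weights}

The cone $\mathcal B$ is invariant under translation, because
\[
1-\sigma^{i+a}\tau^{j+b}=(1-\sigma^a\tau^b)+\sigma^a\tau^b(1-\sigma^i\tau^j).
\]
Hence an array of the form $f(n-k,k)$ with $f\in\mathcal B$ is Bernstein of every order. Theorem~\ref{thm:A} gives the following result.

\begin{cor}\label{cor:affine}
Let $\alpha_{n,k}=a+a'(n-k)+a''k$ and $\beta_{n,k}=b+b'(n-k)+b''k$, with all six parameters nonnegative. Then the convolution of $T$ preserves the Hankel-$\TP_r$ property for every $r\ge2$. In particular, it preserves the SM property, and $(P_n(t))_{n\ge0}$ is an SM sequence for each $t\ge0$.
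\end{cor}

The case $r=2$ is \cite[Theorem~2.4]{LP}. Some examples are listed below; see \cite{GLW,LP} for their definitions. The first line proves Corollary~\ref{cor:main}(i).
\begin{center}
\begin{tabular}{lcc}
\toprule
Triangle & $\alpha_{n,k}$ & $\beta_{n,k}$\\
\midrule
Eulerian & $k$ & $n-k+1$\\
$m$-colored Eulerian (type $B$ for $m=2$) & $mk+1$ & $m(n-k+1)-1$\\
$m$-Stirling Eulerian & $k$ & $mn-k+1$\\
Stirling, first kind & $n$ & $1$\\
Stirling, second kind & $k$ & $1$\\
Lah & $n+k$ & $1$\\
\bottomrule
\end{tabular}
\end{center}

\begin{rem}
Corollary~\ref{cor:affine} covers every Graham--Knuth--Patashnik triangle with nonnegative parameters. Sokal conjectured that the row polynomials of these triangles are coefficientwise Hankel-totally positive in $t$ and the six parameters; see \cite{SS}. Salas \cite{Salas} proved this for minors of order two, and special families are treated in \cite{SS,Zhu21}. Corollary~\ref{cor:affine} shows that the minors of all orders take nonnegative values at all nonnegative points. It does not settle the coefficientwise conjecture.
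\end{rem}

\begin{rem}
Quadratic weights behave differently. The Jacobi--Stirling triangles of both kinds are the case $\varphi_n=n(n+z)$, $z\ge-1$, of Theorem~\ref{thm:converse}. Their convolutions preserve log-convexity \cite[Corollary~2.14]{LP}. But here $\delta_0\delta_2-\delta_1^2=-4$, so \eqref{eq:delta} fails for $r=3$. Hence their transformations do not preserve the Hankel-$\TP_3$ property.
\end{rem}

For polynomial sequences, Theorem~\ref{thm:B} allows two unrelated sequences of slopes.

\begin{cor}\label{cor:slopes}
Suppose that the weights $\alpha_{n,k}=a_n+c_nk$ and $\beta_{n,k}=b_n-d_nk$ are monotone, and that $c_n,d_n\ge0$. Then the transformation of $T$ preserves strong $q$-log-convexity.
\end{cor}

\begin{proof}
If $a_0=b_0=0$, then $Z_n=0$ for $n\ge1$ and the assertion is trivial. Otherwise monotonicity gives $P_n(1)>0$ for all $n$. Put $e_n=\beta_{n,n}\ge0$. Condition (a) is clear, and (b) follows from $\beta_{n,k}/(n-k)=d_n+e_n/(n-k)$.

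We prove (c) by induction, starting from $P_0=1$. If $P_n=P_n(1)\ell_{\xi_1}\cdots\ell_{\xi_n}$, then
\begin{align*}
P_{n+1}&=(a_n+e_nt)P_n+c_ntP_n'+d_nt(nP_n-tP_n')\\
&=a_n\frac{tP_n}{\ell_0}+\sum_{j=1}^n\bigl(c_n(1-\xi_j)+d_n\xi_j\bigr)\frac{tP_n}{\ell_{\xi_j}}+e_n\frac{tP_n}{\ell_1}.
\end{align*}
Since $tP_n=P_n(1)\,\ell_0\ell_{\xi_1}\cdots\ell_{\xi_n}\ell_1$, Lemma~\ref{lem:lagrange} applies with the nodes $0,\xi_1,\ldots,\xi_n,1$. It shows that $P_{n+1}$ is real-rooted and that $P_n\preceq P_{n+1}$.
\end{proof}

Under the hypotheses of \cite[Theorem~1.3]{GLW} the weights \eqref{GLWweights} are monotone, as one sees by writing $\beta_{n,k}=(b_n-nc_n)+c_n(n-k)$. That theorem is therefore contained in the case $d_n=c_n$ of Corollary~\ref{cor:slopes}.

\subsection{$p$-Eulerian transformation}

Let $p>0$ and $[k]_p=1+p+\cdots+p^{k-1}$. For $n\ge1$, let $A_p(n,k)$ be the sum of $p^{\operatorname{maj}w}$ over the permutations $w$ of $\{1,\ldots,n\}$ with $k-1$ descents, where $\operatorname{maj}w$ is the sum of the descent positions. Put $A_p(0,0)=1$. By Carlitz \cite{Carlitz}, these numbers satisfy \eqref{rec} with
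\[
\alpha_{n,k}=[k]_p,\qquad\beta_{n,k}=p^k[n+1-k]_p=[n+1]_p-[k]_p .
\]
The \emph{$p$-Eulerian transformation} is $Z_n=\sum_kA_p(n,k)X_k$. Its row polynomials are known to be real-rooted \cite{SV}. We include a direct proof of the interlacing that we need.

\begin{proof}[Proof of Corollary~\ref{cor:main}(ii)]
If $p<1$, take the constant polynomials $X_k=\lambda^k$. Then $Z_0Z_2-Z_1^2=\lambda-(1-p)\lambda^2$, which is negative for large $\lambda$. The case $p=1$ is covered by Corollary~\ref{cor:slopes}.

Let $p>1$. The weights are monotone and satisfy (a). Since $\beta_{n,k}$ is concave in $k$ and $\beta_{n,n}\ge0$, the ratio $\beta_{n,k}/(n-k)$ is nondecreasing in $k$, which gives (b).

It remains to check (c). We have $P_0=1\preceq t=P_1$. For $n\ge1$ write $P_n=tQ_n$. Then $Q_n$ has degree $n-1$ and positive coefficients, and \eqref{rec} becomes
\begin{equation}\label{eq:carlitz}
(p-1)Q_{n+1}(t)=(p^{n+1}t-1)Q_n(t)+p(1-t)Q_n(pt).
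\end{equation}
We show by induction that $Q_n$ has negative zeros $-\rho_1>\cdots>-\rho_{n-1}$ with $\rho_{j+1}>p\rho_j$. This is vacuous for $n=1$. Assume it for $n$, and put $\rho_0=0$ and $\rho_n=\infty$. For $1\le j\le n-1$ we have
\[
\rho_{j-1}<\rho_j/p<\rho_j<p\rho_j<\rho_{j+1}.
\]
So \eqref{eq:carlitz} shows that $Q_{n+1}$ has sign $(-1)^j$ at both $-\rho_j/p$ and $-\rho_j$. It is positive at $0$ and has sign $(-1)^n$ near $-\infty$. Hence it has zeros $-\rho_j'$ with
\[
\rho_{j-1}<\rho_j'<\rho_j/p,\qquad1\le j\le n .
\]
In particular $\rho'_{j+1}>\rho_j>p\rho_j'$, which completes the induction. The same inequalities give $P_n\preceq P_{n+1}$, so Theorem~\ref{thm:B} applies.
\end{proof}

\begin{rem}
For $0<p<1$, the normalized array $p^{-\binom k2}A_p(n,k)$ has weights $[k]_p$ and $[n+1-k]_p$, which are Bernstein of every order. By Theorem~\ref{thm:A}, its convolution preserves the Hankel-$\TP_r$ property for all $r$.
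\end{rem}

\subsection{Eulerian transformation of polynomial sequences}

One might hope for a polynomial version of Theorem~\ref{thm:A}, either for higher orders or for convolutions. Both fail for the Eulerian triangle. Since the Eulerian transformation preserves the $q$-Hankel-$\TP_r$ property for $r\le2$, the next proposition completes the proof of Corollary~\ref{cor:main}(iii).

\begin{prop}
There is a $q$-SM sequence whose Eulerian transform is not $q$-Hankel-$\TP_3$.
\end{prop}

\begin{proof}
Define polynomials $X_k$ in $a,b,c$ by
\[
\sum_{k\ge0}X_kt^k=\cfrac{1}{1-\cfrac{at}{1-\cfrac{bt}{1-ct}}}\,.
\]
These are Stieltjes--Rogers polynomials, so all their Hankel minors have nonnegative coefficients in $a,b,c$; see \cite[Section~9]{PSZ}, and compare \cite[Theorem~3.2 and Lemma~3.3]{WZ}. We have $X_0=1$, $X_1=a$, $X_2=a(a+b)$ and
\[
X_3=a(a+b)^2+abc,\qquad X_4=a(a+b)^3+2abc(a+b)+abc^2 .
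\]
The transform begins with $Z_0=1$, $Z_1=X_1$, $Z_2=X_1+X_2$ and
\[
Z_3=X_1+4X_2+X_3,\qquad Z_4=X_1+11X_2+11X_3+X_4 .
\]
Consider
\[
\Delta=\det[Z_{i+j}]_{0\le i,j\le2}=(Z_2-Z_1^2)Z_4-Z_3^2+2Z_1Z_2Z_3-Z_2^3
\]
as a polynomial in $b$ and $c$ over $\mathbb Z[a]$. The variable $c$ occurs only in $Z_3$ and $Z_4$, and always together with $b$. The coefficients of $bc$ in these two entries are $a$ and $11a+2a^2$. At $b=0$ we have $Z_2-Z_1^2=a$ and $2(Z_1Z_2-Z_3)=-2a-6a^2$. So the coefficient of $bc$ in $\Delta$ is
\[
a(11a+2a^2)-a(2a+6a^2)=9a^2-4a^3 .
\]
Now substitute $(a,b,c)=(q,q^7,q^{49})$. Then $(X_k)$ is a $q$-SM sequence. Since $\Delta$ has total degree at most six in $a,b,c$, distinct monomials go to distinct powers of $q$. The coefficient of $q^{59}$ in $\Delta$ is therefore $-4$.
\end{proof}

\begin{rem}
The Eulerian convolution does not preserve strong $q$-log-convexity, even if one of the two sequences is numerical. Take $X_0=1$, $X_1=q$ and $X_k=11^{k-2}q^k$ for $k\ge2$. Take $y_0=1$ and $y_k=11^{k-1}$ for $k\ge1$. Both sequences are strongly $q$-log-convex. Their convolution has
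\[
Z_2=q+q^2,\qquad Z_3=11q+4q^2+11q^3,\qquad Z_4=121(q+q^2+q^3+q^4),
\]
and the coefficient of $q^4$ in $Z_2Z_4-Z_3^2$ is $-16$. The array $A(n,k)y_{n-k}$ satisfies \eqref{rec} with the monotone weights $k\,y_{n-k+1}/y_{n-k}$ and $n-k+1$. So this example also shows that monotonicity alone does not suffice in Theorem~\ref{thm:B}.
\end{rem}

\end{document}
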